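\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\prt}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\begin{center}
{\Large{\bf Complete granulation \\ of a Bose-Einstein condensate \\[1mm]
under resonant modulation of interactions}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Granular states of driven Bose gases are known from experiments and simulations. We derive
such a state from the three-dimensional Gross-Pitaevskii equation, with a proved error bound.
A condensate in a periodic box, carrying weak noise, is driven by a sinusoidal modulation of
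the scattering length. The repulsion has an arbitrary fixed strength, and the drive frequency
is large. First, the noise is amplified on one momentum shell. The growth is not stopped by
nonlinear detuning, so that the whole condensate passes, by a logistic law, into a real
Gaussian random wave. This wave consists of randomly placed grains of uniform phase, and it
has no vortices except during a vanishing fraction of time. We find the formation time, the
grain size, and the density statistics. After the drive is switched off, every grain stays in
place. Both the density contrast and the ratio of the grain lifetime to the local
equilibration time become arbitrarily large.
\end{abstract}

\section{Granular state criteria}

A Bose gas is called granular when its atoms gather into many dense coherent lumps, or grains,
separated by almost empty regions. Yukalov, Novikov, and Bagnato \cite{YNB} reported such a
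state in a shaken cloud of $^{87}$Rb and reproduced it numerically. Their definition and their
findings can be collected into five requirements.

(i) A grain lives much longer than the local equilibration time $t_{loc}=m/\hbar\rho a_s$,
where $m$ is the atomic mass, $\rho$ the density, and $a_s$ the scattering length.

(ii) The grains have no spatial order, and their positions change from run to run.

(iii) The grain sizes fill an interval lying far above $a_s$ and far below the system size $L$.

(iv) The grains are much denser than their surroundings. The simulations of Ref.~\cite{YNB}
gave a contrast of up to 100.

(v) The phase is constant inside each grain, and vortices are absent.

The later evidence has also been mainly experimental and numerical. It concerns shaken traps
\cite{YNB2,Tavares,Middleton} and elongated clouds with modulated interactions
\cite{Nguyen,Lode,Shukuno}. Some of it complicates the picture: the fragmented cloud of
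Ref.~\cite{Middleton} contains many small vortex loops, and in Ref.~\cite{Nguyen} granulation
is attributed to correlations beyond the mean field. To our knowledge, it has not been proved
that a periodic drive leads from the ground state to a state with properties (i)--(v).

Here we give such a proof, for a periodic box and a high drive frequency. The wave function
is found explicitly, from the initial noise through the fully nonlinear stage and beyond the
end of the drive.

\section{Exciting uniform condensate}

In this section, we specify the model and recall what is known about it. The results are
stated in Sec.~3 and proved in Secs.~4--6.

Of the two ways of excitation named in Ref.~\cite{YNB}, we take the modulation of the
scattering length, $a_s+a_1\chi(t)\cos\om t$, with an envelope $\chi$. Let $N$ atoms fill a
periodic cube of side $L$. Lengths are measured in units of $L/2\pi$, times in units of
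$mL^2/2\pi^2\hbar$, and the density in units of $\rho=N/L^3$. The Gross-Pitaevskii equation on
the torus $(\mathbb{R}/2\pi\mathbb{Z})^3$ is then
\be\label{gp}
 i\prt_t\psi=-\Delta\psi+g(t)|\psi|^2\psi\;,\qquad g(t)=g_0+2\gm\chi(t)\cos2\nu t\;,
\ee
where $2\nu$ is the dimensionless drive frequency and
\be
 g_0=\frac{L^2}{2\pi^2\xi^2}\;,\qquad \gm=\frac{a_1}{2a_s}\,g_0\;,\qquad
 t_{loc}=\frac{4\pi}{g_0}\;,
\ee
with the coherence length $\xi=(4\pi\rho a_s)^{-1/2}$. The numbers $g_0\geq2\gm>0$ are fixed
but arbitrary. In particular, the box may be much larger than $\xi$.

The drive is tuned to the Bogoliubov frequency of a lattice shell,
\be
 \nu=n+g_0\;,\qquad S=\{k\in\mathbb{Z}^3:\ |k|^2=n\}\;,
\ee
and $D$ is the number of points of $S$. The large parameter is the integer $n$, which always
tends to infinity through values $n\not\equiv0,4,7\pmod 8$.

The initial state is the ground state with weak white noise,
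\be\label{data}
 \psi(0,x)=1+\delta\,\zeta(x)\;,\qquad \zeta=\sum_{|k|^2\leq2n}\zeta_ke^{ik\cdot x}\;,\qquad
 \delta=n^{-K}\;,
\ee
where the $\zeta_k$ are independent standard complex Gaussian variables and $K>5/4$ is fixed.
In the truncated Wigner description of vacuum fluctuations \cite{Sinatra} one has
$\delta^2=1/2N$. Then the condition on $K$ says that $N$ grows as a power of $n$ higher than
$5/2$.

The linear stage of this problem is the Faraday instability \cite{Staliunas}. In a shallow
trap it ends in the emission of matter-wave jets \cite{Clark}, preceded by density waves
\cite{Fu}. The analytical work closest to ours is that of Wu and Zhai \cite{Wu}, who use the
Bogoliubov equations and restore the depletion through number conservation. The nonlinear
stage of ordered patterns is treated by simulations and few-mode truncations, most recently
in Ref.~\cite{Manna}. The idea of keeping only the resonant pairs $\pm k$ and their mean
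fields goes back to the $S$-theory of parametric spin waves \cite{Zakharov}. These closures
come without an estimate of the discarded terms. When all atoms leave the ground state, those
terms are of order one, so that they have to be controlled.

\section{Modulation at shell resonance}

Angular brackets denote the mean over the box, and $\|w\|_2=\langle|w|^2\rangle^{1/2}$. Let
$\zeta^S$ be the part of the noise with $k\in S$. The pattern that the drive selects is the
real function
\be\label{f}
 f=\frac{{\rm Re}\,(e^{i\pi/4}\zeta^S)}{\|{\rm Re}\,(e^{i\pi/4}\zeta^S)\|_2}
 =\sum_{k\in S}c_ke^{ik\cdot x}\;.
\ee
Define the formation time $t_*$ and the converted fraction $p$ by
\be\label{p}
 t_*=\frac{1}{2\gm}\ln\frac{2}{\delta^2D}\;,\qquad
 p(t)=\left[1+\exp\left(-2\gm\int_{t_*}^t\chi(s)\,ds\right)\right]^{-1}.
\ee
The envelope is any nonrandom nonincreasing function with values in $[0,1]$ that equals one
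on $[0,t_*]$. We write
$$
 \alpha=\sqrt{1-p}\;,\qquad\beta=\sqrt p\;,\qquad\vp=\nu t+\frac{\pi}{4}\;,\qquad
 \theta=\int_0^tg(1+p)\,ds\;.
$$

\begin{theorem}
There are constants $c,\kappa>0$, depending on $g_0,\gm,K$ and obeying $\gm c\leq\kappa/5$,
with the following property. Put $T=t_*+c\ln n$ and
\be\label{Psi}
 \Psi(t,x)=e^{-i\theta(t)}\left[\alpha(t)+\beta(t)\,e^{-i\vp(t)}f(x)\right].
\ee
With probability tending to one, the solution of Eqs.~(\ref{gp}) and (\ref{data}) exists on
$[0,T]$ and satisfies there
\be\label{main}
 \|\psi-\Psi\|_\infty+n^{-1/2}\|\nabla(\psi-\Psi)\|_2\leq n^{-\kappa}\;.
\ee
\end{theorem}

Since the error is small at every point, individual grains can be followed. The limits in the
next statement hold in probability, uniformly in time.

\begin{corollary}
{\rm(a)} With probability tending to one, $\psi$ has no zeros and has a single-valued phase at
all times $t\leq T$ for which $|\sin\vp|\geq n^{-\kappa/2}$.

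Now let the drive be kept on until $t_{off}=t_*+(c/2)\ln n$ and then switched off. The
following holds for $t_{off}\leq t\leq T$.

{\rm(b)} The density is frozen: $\||\psi|^2-f^2\|_\infty\to0$. For fixed $h>0$, the phase
equals $-\theta-\vp+o(1)$ where $f\geq h$, and it is shifted by $\pi$ where $f\leq-h$.

{\rm(c)} The volume fraction with $|\psi|^2\leq s$ tends to ${\rm erf}\sqrt{s/2}$, and
\be\label{corr}
 \left\langle|\psi(x)|^2\,|\psi(x+y/\sqrt n)|^2\right\rangle\to
 1+2\left(\frac{\sin|y|}{|y|}\right)^2.
\ee
For two independent runs $\psi,\psi'$ one has $\langle|\psi|^2|\psi'|^2\rangle\to1$.

{\rm(d)} Fix $h>0$, $0<r_0<\pi$, and a small $\eta>0$. There is $c'>0$ such that, with
probability tending to one, the set $\{|\psi|^2>h^2\}$ has at least $c'n^{3/2}$ components of
the following kind. Each lies between two fixed concentric spheres of radii
$(r_0\pm\eta)/\sqrt n$, and on the concentric sphere of radius $\pi/\sqrt n$ the density is
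below $\eta$.
\end{corollary}

These statements contain the requirements of Sec.~1. Statement (b) gives the lifetime
\be
 t_g\geq\frac{cg_0}{8\pi}\,t_{loc}\ln n\;,
\ee
which is (i). Statement (c) gives (ii). Statement (d) gives (iii), and also (iv), with an
arbitrarily large contrast $h^2/\eta$. Statements (a) and (b) give (v). In physical units,
with $\delta^2=1/2N$, the grain size and the amplitude-time relation are
\be
 l_g\sim\sqrt{\frac{\hbar}{m\om}}\;,\qquad
 a_1t_*=\frac{m}{4\pi\hbar\rho}\,\ln\frac{4N}{D}\;.
\ee
The kinetic energy per atom is $[p(t)+o(1)]\hbar\om/2$, and its final ratio to the interaction
energy is about $2n/3g_0$. Hence a large value of this ratio, which in Ref.~\cite{YNB}
accompanies wave turbulence, does not exclude grains.

The reason for the complete conversion can be seen from a formal argument, which is not used
in the proof. Take any normalized real pattern $f$ on the shell, and let $\vartheta$ be its slow
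phase relative to the condensate. The two-mode energy in the rotating frame, averaged over the
drive, is
\be
 H=\frac{g_0}{2}\left(\langle f^4\rangle-3\right)p^2+\gm\,p(1-p)\cos2\vartheta\;.
\ee
For stripes, $\langle f^4\rangle=3/2$, and the first term stops the growth at
$p=4\gm/(4\gm+3g_0)$. For a Gaussian pattern, $\langle f^4\rangle=3$, and this term vanishes
for every $g_0$. What remains is the familiar logistic depletion of a parametric pump.

The result can also be read as one about a modulated potential. Let $\chi$ be smooth and
$2\gm<g_0$, and put $B=g_0/g(t)$, $\tau=\int_0^tB^2ds$. By the scaling transformation
\cite{Castin}, the function $B^{-3/2}\exp(iB_\tau|x|^2/4B)\,\psi(t,x/B)$ solves, in the time
$\tau$, the equation on $\mathbb{R}^3$ with the constant coupling $g_0$ and the oscillating
potential $-B_{\tau\tau}|x|^2/4B$. This describes an infinite medium, not a finite cloud.

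\section{Estimates for resonant noise}

The proof constructs an approximate solution of high order and then shows its stability, as
in Refs.~\cite{Grenier,Collot}. The use of random matrix bounds for the linearized equation
follows Refs.~\cite{Bourgain,Deng}. Three estimates are prepared in this section.

Constants $C$ do not depend on $n$. We write $X\prec Y$ if, for every $\eta>0$, the inequality
$X\leq n^\eta Y$ holds for all $t\in[0,T]$ with probability tending to one. Note that
$T=O(\ln n)$. The working norm, also used for operators, is
$$
 \|w\|=\|(1-\Delta/n)w\|_2\;.
$$
A function is called band limited if its wave vectors are $O(\sqrt n)$. For such functions
the norms $\|\cdot\|$ and $\|\cdot\|_2$ are equivalent. The Cauchy-Schwarz and Bernstein
inequalities give
\be\label{sob}
 \|w\|_\infty\leq Cn^{3/4}\|w\|\;,\quad\|ww'\|\leq Cn^{3/4}\|w\|\|w'\|\;,\quad
 \|Fw\|\leq C\|F\|_\infty\|w\|\;,
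\ee
where $F$ is band limited.

We need the following facts on lattice points, collected in Sec.~2 of Ref.~\cite{BR}. One has
$D=n^{1/2+o(1)}$, and any shell $|k|^2=\mu\geq1$ has $O(\mu^{1/2+\eta})$ points. A plane
contains at most $O(n^\eta)$ points of $S$, uniformly over planes. The directions of the points
of $S$ become equidistributed \cite{Duke}.

Let us decompose the noise as
\be\label{dec}
 \zeta=r\sqrt{D/2}\;e^{-i\pi/4}f+\zeta'\;.
\ee
Here $\zeta'$ consists of the modes off the shell and of $e^{i\pi/4}$ times a real Gaussian
field on the shell. The quantities $r$, $f$, $\zeta'$ are independent. The function $f$ is
uniform on the unit sphere of the $D$-dimensional real eigenspace, and $Dr^2$ is chi-squared
with $D$ degrees of freedom. By Gaussian tail bounds, applied for $f$ on a fine grid, with
probability tending to one
\be\label{good}
 |r-1|\leq n^{-1/5}\;,\qquad\max|c_k|\leq C\sqrt{\ln n/D}\;,\qquad
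 \|f\|_\infty\leq C\sqrt{\ln n}\;.
\ee
From now on $r$ is fixed in this range. All estimates are uniform in $r$.

The first estimate concerns the linear stage. Let $U^0(t,s)$ be the propagator of
\be\label{lin}
 i\prt_tv=-\Delta v+A^0v\;,\qquad A^0v=(g_0+2\gm\cos2\nu t)(v+\bar v)\;.
\ee
On the shell $|k|^2=\mu$ it acts pointwise, as a real-linear map $\Phi_\mu(t,s)$ of the complex
plane.

\begin{lemma}\label{L1}
There is $\gm'\in[\gm/2,\gm)$, depending only on $\gm$, such that for $0\leq s\leq t\leq T$
\begin{align*}
 &\|\Phi_\mu(t,s)\|\leq Ce^{\gm(t-s)}\quad\mbox{for all }\mu\;,\qquad
 \|\Phi_\mu(t,0)\|\leq Ce^{\gm't}\quad\mbox{for }\mu\neq n\;,\\
 &\|\Phi_\mu(t,0)\|\leq C(1+t)\quad\mbox{for }|\mu-n|\geq2\gm\;,\qquad
 |\Phi_n(t,0)e^{i\pi/4}|\leq C(1+n^{-1/3}e^{\gm t})\;.
\end{align*}
\end{lemma}

\begin{proof}
For $\mu=0$, the real part of $v$ is constant and the imaginary part grows at most linearly.
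For $\mu\geq1$, put $\om_\mu=\sqrt{\mu(\mu+2g_0)}$, $d_\mu=\mu/\om_\mu$, and
${\rm Re}\,v+id_\mu\,{\rm Im}\,v=e^{-i\om_\mu t}Z$. This change of variables and its inverse
are bounded uniformly in $\mu$, and
$$
 i\dot Z=2\gm d_\mu\cos2\nu t\,\left(Z+e^{2i\om_\mu t}\bar Z\right).
$$
Let $G(t)$ be the sum of the terms of the generator with frequencies at least $\sqrt n$ in
modulus. The substitution $Z=(1+\int_0^t G)\tilde Z$ differs from the identity by
$O(n^{-1/2})$, and it replaces $G$ by a term $O(n^{-1/2})$. Over times $O(\ln n)$, such a term
does not affect the stated bounds, by Gronwall's inequality.

The only frequency that can be smaller than $\sqrt n$ is $2(\om_\mu-\nu)$. If it is not, $Z$
stays bounded. If it is, then $\om_\mu-\nu=\mu-n+O(1/n)$ and $d_\mu=1+O(1/n)$. Up to the errors
just described, $Y=e^{-i(\om_\mu-\nu)t}\tilde Z$ then obeys
$$
 i\dot Y=(\mu-n)Y+\gm\bar Y\;.
$$
The square of this generator is $\gm^2-(\mu-n)^2$ times the identity. For $|\mu-n|\geq2\gm$ the
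propagator is therefore uniformly bounded. For the finitely many other nonzero values of
$\mu-n$ it is $O(e^{\gm't})$, provided $\gm'^2>\gm^2-1$. For $\mu=n$, the directions
$e^{-i\pi/4}$ and $e^{i\pi/4}$ are multiplied by $e^{\gm t}$ and $e^{-\gm t}$, respectively,
with an error $O(n^{-1/2}\ln n)\,e^{\gm t}$.
\end{proof}

The second estimate is the central one. Split the multiplications by $f$ and by $f^2-1$ as
\be\label{MR}
\begin{aligned}
 fw&=M_1w+R_1w\;,& M_1w&=\langle w\rangle f+\langle fw\rangle\;,\\
 (f^2-1)w&=M_2w+R_2w\;,& M_2w&=2\langle fw\rangle f\;.
\end{aligned}
\ee
By Eqs.~(\ref{sob}) and (\ref{good}), $\|M_j\|\leq C$ and $\|R_j\|\prec1$. The operators $R_j$
are not small, but they become small on averaging along the free motion. Let $\Pi$ be the
projector on the wave vectors $|q|\leq\Lambda=\exp(\ln^3n)$.

\begin{lemma}\label{L2}
For $j=1,2$, either sign, and any nonrandom real $\lambda=\lambda(n)$,
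\be\label{avg}
 \sup_I\left\|\int_Ie^{i\lambda\tau}e^{-i\tau\Delta}\,\Pi R_j\Pi\,e^{\pm i\tau\Delta}\,d\tau
 \right\|\prec n^{-1/4}\;,
\ee
where $I$ runs over the subintervals of $[0,T]$ of length at most one.
\end{lemma}

\begin{proof}
The integration multiplies the Fourier matrix element $(q,q')$ by a number of modulus at most
$C/(1+|\lambda+|q|^2\mp|q'|^2|)$. All elements have $|q-q'|\leq2\sqrt n$, so that the weights
of the norm $\|\cdot\|$ change them only by bounded factors.

Consider first a matrix whose elements are bounded by $B_0$ and located at $q-q'=a+\ell k$,
$k\in S$. Here the vector $a\in S\cup\{0\}$ and the number $\ell\in\{1,2\}$ are fixed. Suppose
that the row $q=a$ and the column $q'=-a$ vanish. Along any other row,
$|q'|^2=const-2\ell(q-a)\cdot k$. This quantity takes at most $D$ integer values. Each value
confines $k$ to a plane, and so occurs $O(n^\eta)$ times. After integration, the sum of the
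moduli in a row is therefore $O(B_0n^\eta\ln n)$. The same holds for the columns, along which
$|q|^2=const+2\ell(q'+a)\cdot k$. By Schur's test,
\be\label{schur}
 \mbox{the integrated matrix has norm at most }C_\eta n^\eta B_0\mbox{ for every }\eta>0\;.
\ee

The operator $R_1$ is multiplication by $f$ with the row $q=0$ and the column $q'=0$ deleted.
So Eq.~(\ref{schur}) applies with $B_0=\max|c_k|\prec n^{-1/4}$.

For $R_2$, enumerate the $D/2$ pairs $\pm l$ in $S$. Let $f_{<l}$ be the part of $f$ formed by
the pairs preceding $\pm l$. Since $\sum|c_k|^2=1$,
$$
 f^2-1=2\sum_{l\in S}c_le^{il\cdot x}f_{<l}+\sum_{k\in S}c_k^2e^{2ik\cdot x}\;.
$$
In the multiplication by the last sum, the row $q=0$ and the column $q'=0$ have Euclidean
norm at most $\max|c_k|$, and the rest is covered by Eq.~(\ref{schur}).

Let $T_l$ be multiplication by $c_le^{il\cdot x}f_{<l}$, with the row $q=l$ and the column
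$q'=-l$ deleted. Summed over $l$, the deleted elements are $c_lc_k$ at the positions $(l,-k)$,
once for each ordered pair with $k\neq\pm l$. They form the matrix of $M_2/2$, except for its
elements with $k=\pm l$, which give an operator of norm at most $2\max|c_k|^2$. It thus
remains to bound the integrated sum $\sum_lT_l$.

The law of $f$ does not change if the pairs $(c_l,c_{-l})$ are multiplied by independent
random signs. With respect to these signs, the integrated operators $\Pi(T_l+T_{-l})\Pi$ are
martingale differences. By Eq.~(\ref{schur}), their norms are at most
$d=C_\eta n^\eta\max|c_k|^2$, for all choices of signs.

The matrix Azuma inequality (Ref.~\cite{Tropp}, Theorem 7.1, applied to Hermitian dilations)
states that a sum of $J$ martingale differences of size $P\times P$ and norm at most $d$
exceeds $s$ in norm with probability at most $2P\exp(-s^2/8Jd^2)$. Here $J=D/2$ and
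$P\leq(3\Lambda)^3$. For $s=d\sqrt D\ln^2n$, this probability is smaller than any power of
$1/n$, while $d\sqrt D\leq C_\eta n^{\eta-1/4+o(1)}$. A union bound covers all intervals with
end points in $n^{-1}\mathbb{Z}$. Moving an end point by $1/n$ costs at most $\|R_j\|/n$.
\end{proof}

The third estimate passes from mean-square bounds to pointwise ones. We call $w(t,x)$ a
{\it polynomial field} if it is band limited, is a polynomial of bounded degree in the real
coordinates of $(f,\zeta')$, and is translated in $x$ when $f$ and $\zeta'$ are translated.

\begin{lemma}\label{L3}
Let $w$ be a polynomial field with $\|\prt_tw\|\prec n^C$ and $\|w(t)\|\prec a(t)$. Let $a$ be
nonrandom, with $n^{-C}\leq a\leq n^C$ and a bounded logarithmic derivative. Then
$\|w(t)\|_\infty\prec a(t)$.
\end{lemma}

\begin{proof}
For a polynomial of bounded degree, the $L^M$ norm, $2\leq M<\infty$, is at most $C_M$ times
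the $L^2$ norm, independently of the number of variables. This holds for Gaussian measures
\cite{Nelson} and for spheres \cite{Beckner}, hence for their product, by Minkowski's
inequality. By H\"older's inequality, the $L^1$ norm is then equivalent to these norms.

Apply this to $Y=\|w(t)\|_2^2$. The Paley-Zygmund inequality shows that $Y\geq\mathbb{E}Y/2$
with probability bounded away from zero. The hypothesis therefore forces
$\mathbb{E}Y\leq2n^{2\eta}a^2$ for large $n$ and all $t$. By translation invariance,
$\mathbb{E}|w(t,x)|^2=\mathbb{E}Y$ at each $x$. Hence
$\mathbb{P}(|w(t,x)|>n^{2\eta}a)\leq C_Mn^{-M\eta}$ for any $M$. This allows a union bound over
a space-time grid of any polynomial spacing. The bounds on the first derivatives of $w$ take
care of the points between the nodes.
\end{proof}

\section{Nonlinear evolution}

We now prove the Theorem. Put $b=\beta e^{-i\vp}$ and $u=\alpha+bf$, and write
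$\psi=e^{-i\theta}(u+W)$. Equation (\ref{gp}) becomes
\be\label{W}
 i\prt_tW=-\Delta W+AW+RW+gQ(W)+E_1+E_2\;,
\ee
where $Q(W)=2u|W|^2+\bar uW^2+|W|^2W$. The linear terms follow from
$$
 |u|^2=1+2\alpha({\rm Re}\,b)f+p(f^2-1)\;,\qquad u^2=\alpha^2+b^2+2\alpha bf+b^2(f^2-1)\;.
$$
With the abbreviations $W_1=4\alpha({\rm Re}\,b)W+2\alpha b\bar W$ and $W_2=2pW+b^2\bar W$,
they are
\be\label{AR}
\begin{aligned}
 AW&=g\left[\alpha^2(W+\bar W)+b^2\bar W+M_1W_1+M_2W_2\right],\\
 RW&=g\left[R_1W_1+R_2W_2\right].
\end{aligned}
\ee

To find the source, note that $R_1f=f^2-1$ and $R_2f=f^3-3f$, so that
$$
 |u|^2u=\alpha(1+p+b^2)+\left[(2+p)b+\alpha^2\bar b\right]f+\alpha(2p+b^2)R_1f+pbR_2f\;.
$$
Equation (\ref{p}) means that $\dot\alpha=-\gm\chi\alpha\beta^2$ and
$\dot\beta=\gm\chi\alpha^2\beta$. With these relations and $\nu=n+g_0$, all slow terms of
$-\Delta u-g(1+p)u+g|u|^2u-i\prt_tu$ along $1$ and $f$ cancel. What remains is $E_1+E_2$, where
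\begin{align}
 E_1&=-i\alpha p\left(g_0e^{-2i\nu t}+\gm\chi e^{-4i\nu t}\right)
 +b\left[2\gm\chi\cos2\nu t+i\alpha^2\left(g_0e^{2i\nu t}+\gm\chi e^{4i\nu t}\right)\right]f\;,
 \nonumber\\
 E_2&=g\alpha(2p+b^2)R_1f+gpb\,R_2f\;.
\end{align}

{\it Linear propagation.} Let $U(t,s)$ be the propagator of $i\prt_tw=-\Delta w+Aw$. We have
$\|A\|\leq C_1$, with a constant $C_1\geq\gm$, and $\|A-A^0\|\leq C\beta$. Set
\be\label{par}
 \kappa=\frac12\min\left\{\frac18\;,\ \frac{K-5/4}{2}\;,\ 1-\frac{\gm'}{\gm}\right\},\quad
 \ep=n^{-2\kappa}\;,\quad c=\frac{\kappa}{5C_1}\;,\quad\Gamma=n^{\kappa/5}\;.
\ee
For $t\leq t_*$, the amplitude $\beta$ lies between $e^{\gm(t-t_*)}/\sqrt2$ and
$e^{\gm(t-t_*)}$, so that its integral is bounded. Lemma~\ref{L1} and Gronwall's inequality
then give $\|U(t,s)\|\leq Ce^{\gm(t-s)}$ for $s\leq t\leq t_*$. On $[t_*,T]$, one has
$\beta\geq1/\sqrt2$ and $\|U\|\leq e^{C_1c\ln n}=\Gamma$. Thus
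\be\label{U}
 \|U(t,s)\|\leq C\,\Gamma\,\frac{\beta(t)}{\beta(s)}\qquad(0\leq s\leq t\leq T)\;.
\ee

The propagator $U$ preserves the class of polynomial fields. Indeed, write
$w=\langle w\rangle+\langle fw\rangle f+w^\perp$. The two amplitudes obey a closed linear
system that does not contain $f$. The operators $M_j$ annihilate $w^\perp$, which evolves shell
by shell, again by an equation not containing $f$.

Let $\cJ F=\int_0^tU(t,s)[-iF(s)]\,ds$, and introduce the norm
$$
 \tn{w}=\sup_{0\leq t\leq T}\frac{\|w\|+\ep\|(i\prt_t+\Delta)w\|}{\beta(t)}\;.
$$
We claim that
\be\label{J}
 \tn{\cJ F}\prec\Gamma\sup_t\frac{\|F\|}{\beta}\;,\qquad
 \tn{\cJ\,\Pi R\Pi w}\prec\Gamma\ep\,\tn{w}\;,
\ee
on an event independent of $F$ and $w$, and likewise on every initial subinterval of $[0,T]$.

The first bound follows from Eq.~(\ref{U}) and from $(i\prt_t+\Delta)\cJ F=A\cJ F+F$. For the
second, note that $Rw$ is a finite sum of terms $a(t)e^{i\lambda t}R_jw$ and
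$a(t)e^{i\lambda t}R_j\bar w$. The coefficients $a$ are bounded and have bounded variation on
unit intervals. Put $\tilde w=e^{-it\Delta}w$ and
$\tilde U(t,s)=e^{-it\Delta}U(t,s)e^{is\Delta}$. Then
$$
 \|\prt_s\tilde U\|\leq C_1\|\tilde U\|\;,\qquad
 \|\tilde w\|+\|\prt_s\tilde w\|\leq\beta(s)\,\tn{w}/\ep\;.
$$
On each unit interval we integrate by parts, taking the operator of Eq.~(\ref{avg}) as the
antiderivative. Its two signs correspond to $w$ and $\bar w$. The $O(\ln n)$ intervals give
$$
 \|\cJ\,\Pi R\Pi w\|\prec\Gamma\beta\,n^{-1/4}\,\tn{w}/\ep\leq\Gamma\beta\ep\,\tn{w}\;.
$$
The derivative term of the norm carries its own factor $\ep$, and $\|R\|\prec1$. This proves
Eq.~(\ref{J}). On band-limited functions, $\Pi$ can be omitted.

The source $E_2$ is a sum of terms of the same type, with $w=\beta e^{-int}f$ and
$\tn{w}\leq C$. The function $e^{-it\Delta}E_1$ is a sum of terms of size $O(\beta)$, with
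frequencies at least $n$ in modulus, to which one integration by parts applies. Hence
\be\label{E}
 \tn{\cJ(E_1+E_2)}\prec\Gamma\ep\;.
\ee

{\it Remaining noise.} Let $v=\delta\,U^0(t,0)\zeta'$. Only a bounded number of shells have
$|\mu-n|<2\gm$, and each has at most $n^{1/2+o(1)}$ points. So Lemma~\ref{L1} gives
$$
 \|v\|\prec\delta n^{3/4}+\delta n^{1/4}\left(e^{\gm't}+n^{-1/3}e^{\gm t}\right).
$$
Recall that $e^{-\gm t_*}=\delta n^{1/4+o(1)}$ and $\gm'\geq\gm/2$. For $t\leq t_*$, the three
terms, divided by $\sqrt\beta$, are at most $n^{o(1)}$ times
$$
 n^{-(K-5/4)/2}\;,\qquad n^{-(1-\gm'/\gm)(K-1/4)}\;,\qquad n^{-1/3}\;.
$$
Each of these is at most $\ep$. After $t_*$, they grow by a factor of at most $\Gamma$. With
Lemma~\ref{L3}, we get
\be\label{v}
 \|v\|+\|v\|_\infty\prec\Gamma\ep\sqrt\beta\;.
\ee

Put $W=v+w$. Then Eq.~(\ref{W}) is equivalent to
\be\label{fix}
 w=w_0+\cJ\left[Rw+gQ(v+w)-gQ(v)\right],
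\ee
where
$$
 w_0=U(t,0)w(0)+\cJ(E_1+E_2+E_3)\;,\qquad E_3=(A-A^0)v+Rv+gQ(v)\;.
$$
By Eq.~(\ref{dec}), the initial value is
$$
 w(0)=1-\alpha(0)+\left(\delta r\sqrt{D/2}-\beta(0)\right)e^{-i\pi/4}f\;,
$$
so that $\|w(0)\|\leq C\ep\beta(0)$. Since $\|R\|\prec\beta$, Eq.~(\ref{v}) gives
$\|E_3\|\prec\Gamma^2\ep\beta$. Together with Eqs.~(\ref{U})--(\ref{E}), this yields
$\tn{w_0}\prec\Gamma^3\ep$.

{\it Iteration.} Define $w_{j+1}$ by inserting $w_j$ into the right-hand side of
Eq.~(\ref{fix}), with $w_{-1}=0$. For each fixed $j$, the function $w_j$ is a polynomial
field. Put $\sigma=\Gamma^4\ep=n^{-6\kappa/5}$. We show by induction that
\be\label{ind}
 \tn{w_j}\prec\Gamma^3\ep\;,\qquad\|w_j\|_\infty\prec\Gamma^3\ep\beta\;,\qquad
 \tn{w_j-w_{j-1}}\prec\sigma^{j+1}\;.
\ee
The second bound follows from the first by Lemma~\ref{L3}. If the bounds hold up to the index
$j$, then, because $\|u\|_\infty\prec1$,
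$$
 \|Q(v+w_j)-Q(v+w_{j-1})\|\prec\Gamma^3\ep\,\|w_j-w_{j-1}\|\;.
$$
Equation (\ref{J}) then gives $\tn{w_{j+1}-w_j}\prec\sigma\tn{w_j-w_{j-1}}$. This implies the
first and third bounds for $j+1$.

{\it Exact solution.} Fix $j$ with $\sigma^j\leq n^{-3}$, and let $z=w-w_j$. Then $z(0)=0$ and
\be\label{z}
 z=w_{j+1}-w_j+\cJ\left[Rz+gQ(v+w_j+z)-gQ(v+w_j)\right].
\ee
Equation (\ref{gp}) has a unique local solution in the algebra $H^2$, which continues while its
norm is bounded. Consider the largest interval $[0,t']\subset[0,T]$ on which
$\|z\|\leq n^{-2}\beta$. There, by Eqs.~(\ref{sob}), (\ref{v}), and (\ref{ind}),
$$
 \|Q(v+w_j+z)-Q(v+w_j)\|\prec\Gamma^3\ep\|z\|+n^{3/4}\|z\|^2+n^{3/2}\|z\|^3
 \prec\Gamma^3\ep\|z\|\;.
$$

On the same interval, $\|\psi\|_\infty\leq C\sqrt{\ln n}$. The standard product estimate
$\||\psi|^2\psi\|_{H^3}\leq C\|\psi\|_\infty^2\|\psi\|_{H^3}$ then gives
$\|\psi\|_{H^3}\leq\exp(C\ln^2n)$. The difference $(R-\Pi R\Pi)z$ involves only the wave vectors
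above $\Lambda/2$, where $z$ coincides with $e^{i\theta}\psi$. Its norm is therefore at most
$\Lambda^{-1}\exp(C\ln^2n)$, which is smaller than any power of $1/n$.

Equations (\ref{J}) and (\ref{z}) now give $\tn{z}\prec n^{-3}+\sigma\tn{z}$ on $[0,t']$, whence
$\tn{z}\prec n^{-3}$. This strictly improves the assumed bound, so that $t'=T$ by continuity.
Finally, $W=v+w_j+z$ obeys
$$
 \|W\|_\infty+\|W\|\prec\Gamma^3\ep=n^{-7\kappa/5}\;,
$$
which implies Eq.~(\ref{main}). The Theorem is proved.

\section{Properties of grains}

It remains to prove the Corollary. Since $f$ is real,
${\rm Im}\,(e^{i(\theta+\vp)}\Psi)=\alpha\sin\vp$ at every point. For $t\leq T$, we have
$\alpha\geq n^{-\kappa/5}/\sqrt2$. If $|\sin\vp|\geq n^{-\kappa/2}$, then $\alpha|\sin\vp|$
exceeds the error (\ref{main}). All values of $\psi$ then lie in one open half-plane, which
proves (a). Thus the small remnant of the condensate is what keeps the vortices out.

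For $t\geq t_{off}$, we have $\alpha\leq n^{-\gm c/2}$. By Eqs.~(\ref{main}) and (\ref{good}),
$\|\psi-e^{-i(\theta+\vp)}f\|_\infty$ is bounded by a negative power of $n$. This proves (b),
and reduces (c) and (d) to statements on $f$.

For these we use the local limit argument known from the theory of nodal sets
\cite{Nazarov}. Let $F$ be Berry's random wave \cite{Berry}, that is, the real centered
Gaussian field on $\mathbb{R}^3$ with the covariance $\sin|y|/|y|$. For any bounded continuous
functional $\Theta$ on the continuous functions in a fixed ball,
\be\label{erg}
 \left\langle\Theta\left[f(x+\cdot/\sqrt n)\right]\right\rangle\to\mathbb{E}\,\Theta[F]
\ee
in probability. Indeed, $rf$ is Gaussian, with the covariance
$D^{-1}\sum_{k\in S}e^{ik\cdot x}$, and $r\to1$. At $x=y/\sqrt n$, the covariance tends to
$\sin|y|/|y|$, by equidistribution. Its mean square over the box is $1/D\to0$. The rescaled
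derivatives have bounded moments, which gives tightness. So the patches of $f$ around two
independent uniform points converge in law to two independent copies of $F$. The mean of the
left-hand side of Eq.~(\ref{erg}) therefore converges, and its variance tends to zero.

The moments of $f(x)$ are bounded, so that Eq.~(\ref{erg}) extends to polynomials in point
values. It also extends to indicators of intervals, because $F(0)$ has no atoms. The Gaussian
distribution of $F(0)$ and Wick's formula then give the first two statements of (c). The same
argument for a pair of independent fields gives the third.

For (d), take the profile
$$
 P(y)=\frac{hr_0}{\sin r_0}\;\frac{\sin|y|}{|y|}\;.
$$
It decreases strictly for $|y|\leq\pi$, equals $h$ at $|y|=r_0$, and vanishes at $|y|=\pi$.
Hence every function uniformly close to $P$ on the ball $|y|\leq\pi$ displays a component of
the required kind. Being a multiple of the covariance kernel, $P$ belongs to the
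Cameron-Martin space of $F$. So each of its neighborhoods has positive probability. By
Eq.~(\ref{erg}), the centers $x$ at which the patch of $f$ is close to $P$ fill a positive
fraction of the box. A maximal subset of these centers with mutual distances above
$2\pi/\sqrt n$ has at least $c'n^{3/2}$ elements, which proves (d). Replacing $P$ by linear
combinations of its translates, one obtains grains of other shapes in the same way.

\section{Conclusion}

We have proved that a resonant sinusoidal modulation of the interaction converts a weakly
noisy three-dimensional condensate into a granular state. The wave function is given by
Eq.~(\ref{Psi}), with an error that is small at every point, for any fixed repulsion. The
state has the five properties that were inferred in Ref.~\cite{YNB} from images and
simulations. Its contrast and its lifetime, measured in units of $t_{loc}$, are unbounded as the
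drive frequency increases. The formation time, the grain size, and the density statistics
contain no adjustable parameters. The derivation also shows that granulation needs no
preceding vortex turbulence, and that it can occur within a classical field description.

The result is asymptotic, and its regime differs from that of the $^{87}$Rb experiment. The box
is periodic and the grains are much smaller than the coherence length, while in
Ref.~\cite{YNB} the trap is harmonic and these two lengths are comparable. We make no claim
about that cloud, or about the elongated clouds of Ref.~\cite{Nguyen}. The constants $c$ and
$\kappa$ have not been optimized, and the lifetime is bounded only from below. How the grains
eventually decay, and whether they pass into wave turbulence, remains open.

\end{document}
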